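# Integrable resonance clusters with two-mode connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a wave system with cubic Hamiltonian, the exactly resonant modes form clusters of triads, and two triads of a cluster may have two modes in common. We show that 1) a network of $nm$ such pairs of triads is Liouville integrable on an $(n+m)$-parameter family of unequal couplings, for all $n$ and $m$, and 2) a cluster of any size whose triads all share a mode is integrable if and only if its couplings satisfy one commutator identity of fifth order. All solutions of this identity are listed.

## 1. Introduction

Three-wave resonances carry energy between planetary waves, between plasma waves and between optical lines. Two waves drive both their sum frequency and their difference frequency, as the Stokes and anti-Stokes lines of Raman scattering show. If both processes are resonant, the result is two triads with two modes in common. This paper studies large clusters with connections of this kind.

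The amplitudes of a cluster obey
$$i\dot B=\partial H/\partial B^*,\qquad H=\sum_{\rm triads}Z\,B_1B_2B_3^*+{\rm c.c.}\tag{1}$$
We drop a factor $-i$ and write $\{B,B^*\}=1$. A cluster is *integrable* if it has as many functionally independent conservation laws (CLs) in involution as it has modes.

Bustamante and Kartashova [1,2] integrated a triad, one type of kite and special cases of a butterfly, and proposed cluster dynamics as a basis for computation. Several other integrable cases are known. Menyuk, Chen and Lee [3] treated stars, in which the triads meet in one mode only. They integrated the case of equal couplings and found the ratio $1:2$ by Painlevé analysis. Verheest [4] constructed the CLs for that ratio. Romeiras [5] integrated a single pair of triads with two common waves. Rectangular arrays of triads with equal couplings are integrable [6], and Hesketh [7] recently completed the count of their CLs. So are the spatially uniform $N$-wave systems attached to root systems [8].

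Our first goal is an integrable family of arbitrary size that contains Romeiras's system as its smallest member. Our second is a complete classification of the integrable clusters with a common mode. To our knowledge both are new.

The Lax matrix below belongs to the loop-algebra scheme of [8], and its second form is a duality of the kind studied in [9]. Counting CLs by adding one row at a time is also the method of [7]. The obstruction to integrability follows the ideas of Ziglin [10] and of Morales-Ruiz and Ramis [11].

## 2. Clusters

We assume that a mode is determined by its wave vector and frequency, that the three modes of a triad are distinct, and that all couplings are nonzero. In each triad the mode of highest frequency is called *active* and the other two *passive*.

*A kite* consists of two modes together with their sum mode and their difference mode. This is the system of [5]. The kite written out in [1] has instead two modes at the sum frequency, and a rotation of these reduces it to a triad.

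*A network* has modes $a_1,\dots,a_n$ and $b_1,\dots,b_m$, and each pair $(a_i,b_j)$ has its own sum mode $c_{ij}$ and difference mode $d_{ij}$. Let $s_{ij}$ be the sign of $\omega(b_j)-\omega(a_i)$. Put $\tilde d_{ij}=d_{ij}$ if $s_{ij}=1$, and $\tilde d_{ij}=d_{ij}^*$ otherwise. Then
$$H=\sum_{i,j}\big(Z_{ij}\,a_ib_jc_{ij}^*+W_{ij}\,a_ib_j^*\tilde d_{ij}\big)+{\rm c.c.}\tag{2}$$
There are $2nm$ triads and $n+m+2nm$ modes.

*A fan* is any cluster whose triads all contain one mode $a$, with data $({\bf k}_0,\omega_0)$. Another mode $({\bf k},\omega)$ can be paired only with $({\bf k}+{\bf k}_0,\omega+\omega_0)$ and with one of $\pm({\bf k}-{\bf k}_0,\omega-\omega_0)$. The other modes therefore form disjoint chains, which we call *ladders*. A ladder of $\ell$ modes has $\ell-1$ triads, and $a$ is active in at most one of them.

Put $(x_k,y_k)=(B_k,B_k^*)$, except that $(x_k,y_k)=(B_k^*,-B_k)$ on one side of a triad in which $a$ is active. After a canonical rescaling,
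$$H=\sum_{\rm ladders}\ \sum_{k=1}^{\ell-1}\big(a\,y_{k+1}x_k+p_k\,a^*y_kx_{k+1}\big),\qquad \{x_k,y_k\}=1.\tag{3}$$
Here $p_k=|Z_k|^2$ if $a$ is passive in the $k$-th triad, and $p_k=-|Z_k|^2$ if it is active. We set $p_0=p_\ell=0$. A ladder with $\ell=2$ is a triad, and one with $\ell=3$ is a kite.

Collect all $x_k$ in a column $x\in\mathbb C^d$ and all $y_k$ in a row $y$, and write $\langle X\rangle=yXx$. Then $\{\langle X\rangle,\langle X'\rangle\}=\langle[X,X']\rangle$. Define block-diagonal matrices, with one block for each ladder, by
$$N_+e_k=e_{k+1},\qquad N_-e_{k+1}=p_ke_k,\qquad Ke_k=ke_k .$$
Put $A=N_++N_-$ and $D=[N_+,N_-]$. Thus $H=a\langle N_+\rangle+a^*\langle N_-\rangle$, and $Q=aa^*+\langle K\rangle$ is a CL.

## 3. Integrability of resonance clusters

**Theorem 1.** *Suppose that the couplings of the network (2) have the form*
$$|Z_{ij}|^2=f_i+g_j,\qquad s_{ij}|W_{ij}|^2=f_i-g_j\tag{4}$$
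*for some real numbers $f_i,g_j$. Then the network has $n+m+2nm$ independent real polynomial CLs in involution. If the numbers $f_i^2,g_j^2$ are all distinct and nonzero, these CLs can be chosen among the coefficients of the characteristic polynomial of the matrix (7).*

In the next theorem the phase space is complexified, so CLs may take complex values.

**Theorem 2.** *For a fan (3) the following statements are equivalent.*

*(i) It is integrable by CLs meromorphic in a neighbourhood of the origin.*

*(ii) It is integrable by polynomial CLs.*

*(iii) There is a number $\kappa$ such that every ladder is of one of the following types:*

- *(a) $\ell=3$ and $p_1+p_2=\kappa$;*
- *(b) $p_k=\kappa\,k(\ell-k)$ for all $k$;*
- *(c) $p_k=\frac14\kappa\,k(\ell-k)$ for all $k$.*

*(iv) There is a number $\kappa$ such that*
$${\rm ad}_A\,({\rm ad}_A^2-\kappa)\,({\rm ad}_A^2-4\kappa)\,K=0.\tag{5}$$

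Together with ${\rm ad}_K^2A=A$, Eq. (5) is a generalized Dolan–Grady relation of type $A_2^{(2)}$, cf. [12].

**Example 1: Many kites.** Any number of kites in which the common mode is passive form an integrable fan if $|Z_j|^2+|W_j|^2$ does not depend on $j$. The ratios $|Z_j/W_j|$ are arbitrary.

**Example 2: A kite and a triad.** A kite $(p_1,p_2)$ and a triad $(p)$ form an integrable fan exactly when $p_1+p_2=p$, or $p_1+p_2=4p$, or $p_1=p_2=8p$.

**Example 3: One ladder.** A single kite is always integrable. A ladder of three triads is integrable only for $p_1:p_2:p_3=3:4:3$, and longer ladders are equally rigid.

**Example 4: Stars.** If all $\ell=2$, the list reduces to the ratios $1$ and $2$ of [3,4]. In particular, the butterflies with ratios $2/3$ and $9/11$ simulated in [1] are not integrable in the sense of (i).

The proofs use a form of Ziglin's lemma [10].

**Lemma 1.** *Let $\Phi_1,\dots,\Phi_k$ be Laurent series in $\varepsilon$ whose coefficients are rational functions of $\xi$, and let them be independent as functions of $\xi$. Then some $k$ polynomials in the $\Phi_j$ and $\varepsilon^{\pm1}$ are regular at $\varepsilon=0$ and have independent values there.*

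*Proof.* Multiply by powers of $\varepsilon$ to make all $\Phi_j$ regular. If their values at $\varepsilon=0$ are dependent, take a polynomial relation $R$ of least degree between these values. Some $\partial_jR$ does not vanish on them. Replacing $\Phi_j$ by $R(\Phi)/\varepsilon$ keeps it regular and lowers the order in $\varepsilon$ of $d_\xi\Phi_1\wedge\dots\wedge d_\xi\Phi_k$ by one. This can happen only finitely often. ∎

The procedure preserves involution, polynomial dependence on $\xi$, and reality. So if a complete set of polynomial CLs depends analytically on a parameter, integrability persists at the special values where the set becomes dependent.

## 4. Conservation laws of a network

We prove Theorem 1. Let $\alpha=\pm1,\dots,\pm n$ and $\beta=\pm1,\dots,\pm m$. Put $u_i=a_i$, $u_{-i}=a_i^*$, $v_j=b_j$, $v_{-j}=b_j^*$, and
$$\zeta_{i,j}=Z_{ij}c_{ij}^*,\qquad \zeta_{i,-j}=W_{ij}\tilde d_{ij},\qquad \zeta_{-\alpha,-\beta}=\zeta_{\alpha\beta}^* .$$
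Then $H=u^T\zeta v$.

Let $J$, of either size, have entries $J_{\alpha,-\alpha}={\rm sign}\,\alpha$. Let $F_{\alpha,-\alpha}=f_{|\alpha|}$ and $G_{\beta,-\beta}=g_{|\beta|}$. All other entries of these matrices are zero. Under condition (4) the nonzero brackets are
$$\{u_\alpha,u_{\alpha'}\}=J_{\alpha\alpha'},\quad \{v_\beta,v_{\beta'}\}=J_{\beta\beta'},\quad 
\{\zeta_{\alpha\beta},\zeta_{\alpha'\beta'}\}=-F_{\alpha\alpha'}J_{\beta\beta'}-J_{\alpha\alpha'}G_{\beta\beta'}.\tag{6}$$
The computations below use only (6), and hold for complex $f_i,g_j$ as well. Define
$$L(z)=L_0+zL_1+z^2L_2=\begin{pmatrix}JF+z^2uu^TJ& zJ\zeta\\ zJ\zeta^T& JG+z^2vv^TJ\end{pmatrix}.\tag{7}$$
This matrix lies in $\mathfrak{sp}(2n+2m)$ for the form ${\rm diag}(J,J)$.

**Involution.** Let $X_0,X_0'$ be block-diagonal elements of this algebra, and $X_1,X_1'$ block-off-diagonal ones. Then
$$\{{\rm tr}X_0L_2,{\rm tr}X_0'L_2\}=-2\,{\rm tr}L_2[X_0,X_0'],\qquad 
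\{{\rm tr}X_1L_1,{\rm tr}X_1'L_1\}=2\,{\rm tr}L_0[X_1,X_1'].$$
The first identity is $\{u^TJXu,u^TJX'u\}=-2u^TJ[X,X']u$. For the second, let $X_1$ have blocks $J\xi$ and $J\xi^T$. Then ${\rm tr}X_1L_1=2\,{\rm tr}(J\xi J\zeta^T)$, and by (6) both sides equal
$$4\,{\rm tr}(JFJ\xi J\xi'^T)+4\,{\rm tr}(JGJ\xi^TJ\xi').$$

Take $\Phi={\rm tr}L(z)^{2k}/2k$ and $\Phi'={\rm tr}L(z')^{2k'}/2k'$. Their gradients are $X=L(z)^{2k-1}=X_0+X_1$ and $X'=L(z')^{2k'-1}=X_0'+X_1'$. Write $[l;ij]={\rm tr}L_l[X_i,X_j']$. Then
$$\{\Phi,\Phi'\}=2zz'\big([0;11]-zz'[2;00]\big).$$
Pairing $[L(z),X]=0$ with $X_0',X_1'$, and $[L(z'),X']=0$ with $X_0,X_1$, gives
$$\begin{aligned}
&[0;00]+z^2[2;00]+z[1;10]=0,&&[0;00]+z'^2[2;00]+z'[1;01]=0,\\
&[0;11]+z^2[2;11]+z[1;01]=0,&&[0;11]+z'^2[2;11]+z'[1;10]=0.
\end{aligned}$$
With $\Theta=z'[1;01]-z[1;10]$, it follows that
$$(z^2-z'^2)[2;00]=\Theta,\qquad (z^2-z'^2)[0;11]=zz'\Theta .$$
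Hence $\{\Phi,\Phi'\}=0$, and all coefficients of $P(\lambda,z)=\det(L(z)-\lambda)$ commute.

Since $L_2^2=0$, the coefficient of $z^6$ in ${\rm tr}L^4$ is $2\,{\rm tr}(L_2L_1)^2=4H^2$. The coefficients of $P$ are therefore CLs. They are real, because $P$ is even in $\lambda$ and complex conjugation acts by reversing the signs of all indices.

**A second form of $P$.** Append one coordinate, labelled $0$, to $\mathbb C^{2n}$, and put
$$\Gamma(\lambda)={\rm diag}(F+\lambda J,\,-1),\qquad w=\binom{-Ju}{0},\qquad \eta=\binom{\zeta}{-(Jv)^T}.$$
Let $\eta_\beta$ be the columns of $\eta$. The matrix
$$\begin{pmatrix}\Gamma+z^2ww^T&z\eta\\ z\eta^T&G+\lambda J\end{pmatrix}$$
has determinant $-P$, as one sees by eliminating the coordinate $0$. Eliminating the last block instead gives $P=-\det(G+\lambda J)\,\mathcal P$, where
$$\mathcal P=\det\big(\Gamma(\lambda)+z^2Y(\lambda)\big),\qquad 
Y=ww^T+\sum_{j=1}^m\Big(\frac{\eta_j\eta_{-j}^T}{\lambda-g_j}-\frac{\eta_{-j}\eta_j^T}{\lambda+g_j}\Big).\tag{8}$$

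**Independence.** We shall use the following observation several times. Suppose that variables $\xi$ are added to a system. Suppose that some functions reduce at $\xi=0$ to independent functions of the old variables, and that further functions begin with quadratic forms in $\xi$ that are independent in $\xi$. Then all these functions are independent. Indeed, evaluate the Jacobian at $\varepsilon\xi$ and divide the new rows by $\varepsilon$. The limit $\varepsilon\to0$ is block triangular of full rank.

Let the $f_i^2,g_j^2$ be distinct and nonzero. We claim that the passage from $(n,m-1)$ to $(n,m)$ adds $2n+1$ independent CLs whenever $m\ge n$. Since (7) is symmetric in the two groups of modes, the path
$$(0,0)\to(0,1)\to(1,1)\to(1,2)\to(2,2)\to\cdots$$
followed by steps in one direction then gives $n+m+2nm$ CLs in every case.

The new variables are $\xi=\eta_m$ and $\xi'=\eta_{-m}$. Let $\Gamma$ and the old matrix $Y$ be evaluated at $\lambda=g_m$, and put $M=\Gamma^{-1}Y$. The residue of $\mathcal P$ at $\lambda=g_m$ begins with $z^2\xi'^T{\rm adj}(\Gamma+z^2Y)\xi$. Its coefficients span the forms $\xi'^TM^k\Gamma^{-1}\xi$ with $0\le k\le2n$. Independence is a Zariski-open condition, so it suffices to check the new forms at one value of the old variables.

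Take $\eta_j=\gamma_je_j$ and $\eta_{-j}=e_{-j}$ for $j\le\min(n,m-1)$, and let the other old $\eta_\beta$ vanish. On the span of $e_{\pm j}$ the eigenvalues of $M$ are
$$\frac{\gamma_j}{(g_m-f_j)(g_m+g_j)},\qquad \frac{\gamma_j}{(g_m+f_j)(g_m-g_j)} .$$
For generic $\gamma_j$ all these numbers are distinct and nonzero.

*Case $m>n$.* Take $w=0$. The remaining eigenvalue is $0$, so $M$ has simple spectrum and the $2n+1$ forms are independent.

*Case $m=n$.* Take $w=e_n+e_{-n}$. The coordinates $\pm j$ with $j<n$ give $2n-2$ forms. On the three coordinates $n,-n,0$ we have $M=\Gamma^{-1}ww^T$, with nonzero eigenvalue $w^T\Gamma^{-1}w=2f_n/(f_n^2-g_n^2)$. These coordinates give the two forms
$$\xi'^T\Gamma^{-1}\xi,\qquad (\xi'^T\Gamma^{-1}w)(w^T\Gamma^{-1}\xi).$$
One more CL comes from the top coefficient $\det Y$ of $\mathcal P$. For $m=n$ it is a multiple of the square of $\det(w,\eta_{\pm1},\dots,\eta_{\pm n})$. At the chosen point this determinant is a nonzero multiple of the $3\times3$ determinant $\det(w,\xi,\xi')$.

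At $\xi=w+e_0$, the $\xi'$-gradients of the last three forms span the same space as $\Gamma^{-1}w$, $e_0$ and $w\times e_0$. These vectors are independent because $w^T\Gamma^{-1}w\ne0$. This proves the claim.

For the remaining values of $f_i,g_j$, perturb them linearly in $\varepsilon$ and apply Lemma 1. Theorem 1 is proved. ∎

## 5. Conservation laws of a fan

**Equivalence of (iii) and (iv).** Say that a matrix $X$ has *weight* $k$ if $[K,X]=kX$. Let $X^T$ now denote the transpose for the diagonal bilinear form in which $N_+^T=N_-$. Write $X'=[X,A]$. Then $K'=N_+-N_-$ and $K''=2D$, so (5) reads
$$D'''-5\kappa D'+2\kappa^2K'=0 .$$
The diagonal entries of $D$ are $D_k=p_{k-1}-p_k$. Put
$$\Delta_k=D_{k+1}-D_k=2p_k-p_{k-1}-p_{k+1},$$
so that $[D,N_+]e_k=\Delta_ke_{k+1}$. The weight $2$ part of $D''$ has entries $\Delta_{k+1}-\Delta_k$. Its weight $0$ part has entries $2(\Delta_{k-1}p_{k-1}-\Delta_kp_k)$.

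By transposition we need only the weights $3$ and $1$ of the equation. Weight $3$ says that the third differences of $D_k$ vanish. Weight $1$ says that, for $1\le k<\ell$,
$$\Delta_k(4p_k+p_{k-1}+p_{k+1})-3\Delta_{k+1}p_{k+1}-3\Delta_{k-1}p_{k-1}-5\kappa\Delta_k+2\kappa^2=0.\tag{9}$$

For $p_k=\alpha k(\ell-k)$ the left side of (9) is $2(\alpha-\kappa)(4\alpha-\kappa)$. This gives types (b) and (c), and settles $\ell=2$.

For $\ell=3$ the two equations are
$$(p_1+p_2-\kappa)\big(p_1+p_2-4\kappa\pm15(p_1-p_2)\big)=0,$$
which gives type (a) or (b).

For $\ell\ge4$, weight $3$ gives $p_k=k(\ell-k)(\alpha+\beta k)$. The left side of (9) is then a polynomial in $k$ of degree at most two, with quadratic term $180\beta^2k^2$. It has at least three roots, so $\beta=0$. ∎

**(iii) implies (ii).** Put $f=\kappa/2$. A ladder with $(p_1,p_2)=(f-g,f+g)$ satisfies (6) with $n=1$, under the identification
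$$(v_1,v_{-1})=(x_2,y_2),\qquad (\zeta_{1,1},\zeta_{1,-1},\zeta_{-1,1},\zeta_{-1,-1})=(y_3,x_1,p_1y_1,p_2x_3).$$
Its two columns in (8) are
$$\eta_+=(y_3,p_1y_1,-y_2)^T,\qquad \eta_-=(x_1,p_2x_3,x_2)^T.$$
Section 4 thus covers all fans that have only ladders of type (a). Otherwise $\kappa\neq0$. By Lemma 1 we may assume that the numbers $g_j^2$ of the $m$ ladders of type (a) are distinct and differ from $0$ and $f^2$.

Shift $K$ to be traceless on each ladder. Let $T=(T_0,T_\pm)$ be the sum of $(\langle K\rangle,\langle N_\pm\rangle)$ over the ladders of type (b). Let $S$ be the same sum for type (c). These are two commuting $\mathfrak{sl}_2$ spins:
$$\{T_0,T_\pm\}=\pm T_\pm,\quad\{T_+,T_-\}=2\kappa T_0,\qquad \{S_0,S_\pm\}=\pm S_\pm,\quad\{S_+,S_-\}=\tfrac12\kappa S_0 .$$
The Hamiltonian depends on these ladders only through $S$ and $T$. To the matrix $Y$ of the type (a) ladders we add
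$$\frac{\hat S}{\lambda}+\frac{\hat T}{\lambda-f}-\frac{\hat T^{\,T}}{\lambda+f},\qquad 
\hat S=\begin{pmatrix}0&fS_0&S_+\\-fS_0&0&S_-\\-S_+&-S_-&0\end{pmatrix},\quad 
\hat T=\begin{pmatrix}0&\kappa T_0&T_+\\0&0&0\\0&-T_-&T_0\end{pmatrix},$$
where the transpose is the ordinary one.

The coefficients of $\mathcal P$ still commute with each other and with $H$. To see this, it is enough to realize generic $S$ and $T$ by kites:

- A kite with $g=0$ contributes exactly $\hat S/\lambda$ to (8).
- For a kite with $g=f$ we may set $x_1=0$. Then $\eta_+\eta_-^T=\hat T+\frac12q\,\Gamma(f)$, where $q=y_2x_2+y_3x_3$ commutes with $Y$ and $H$. The $q$-term adds $fq\,\Gamma(\lambda)/(\lambda^2-f^2)$ to $Y$. This only shifts the eigenvalues of $\Gamma^{-1}Y$, so it can be omitted.

The function $Q$ also commutes with $\mathcal P$, since its flow acts on $Y$ by diagonal congruences that fix $\Gamma$.

We now count the CLs. If $T$ is absent, Section 4 gives $1+3m$ of them before $S$ is added.

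If $T$ is present, start from $a$ and $T$ alone, with the three CLs $H$, $Q$ and $\kappa T_0^2+T_+T_-$. Each kite then adds three CLs, as in the case $m>n$ of Section 4. Indeed, when $T_\pm$ and the earlier kites vanish, $\Gamma^{-1}Y$ has the eigenvalues $c$, $-c$ and $c+w^T\Gamma^{-1}w$, where $c=\kappa T_0/(\lambda^2-f^2)$. These are generically distinct.

Add $S$ last. Write ${\rm adj}\,\hat S=ss^T$, with $s$ linear in $S$. The coefficient of $\lambda^{-2}$ in $\mathcal P$ is $z^4s^T(\Gamma(0)+z^2Y(0))s$, where $Y$ is the old matrix. The symmetric matrices $\Gamma(0)$ and $Y(0)$ are generically not proportional, so we gain two CLs. Each spin that is present has now contributed two CLs.

It remains to treat the internal variables of the spins. The ladders that make up $S$ form an $SL_2$-module without trivial summands, of some dimension $e$, and $S$ is the moment map. We need $e-2$ more CLs. For $e=2$ none is needed. For the irreducible module with $e=3$, take the invariant quadratic form in $x$.

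In every other case the generic orbit in the module is three-dimensional [13], so the map $(x,y)\mapsto(x,S)$ is dominant. There are $e-3$ independent invariant polynomials $I_k(x)$, and $e$ independent invariant polynomials in $(x,S)$. Choose one of the latter, $I_0$, independent of the $I_k$ and of the Casimir function of $S$.

All these functions commute with $S$ by invariance. They commute with each other because each $I_k(x)$ commutes with both $x$ and $S$. They are independent at fixed $S$: a combination of their differentials that involves only $dS$ annihilates the orbit directions, and so is a multiple of the differential of the Casimir function.

The same construction applies to $T$. The total number of CLs is $d+1$. ∎

## 6. Non-integrable fans

Since (ii) implies (i), it remains to show that (i) implies (iv). Two cases are already on the list and will be excluded. One is a single ladder with $\ell\le3$. The other is $[D,N_+]\in\mathbb CN_+$, which makes all $\Delta_k$ equal and gives type (b).

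Then ${\rm rank}A\ge3$, so the quadratic form $\langle A\rangle$ has rank at least six. By the Klein–Nagata theorem, a quadric of rank at least five has a factorial coordinate ring [14]. Hence $\mathcal R=\mathbb C[x,y]/(\langle A\rangle)$ is a unique factorization domain.

In $\mathcal R$ we have $\langle X\rangle=0$ exactly when $X\in\mathbb CA$. A nonzero $\langle X\rangle$ is prime unless some $X-cA$ has rank one. In that case it is a linear form in $x$ times a linear form in $y$.

Each block of $A$ is tridiagonal with nonzero off-diagonal entries. So a block-diagonal matrix that commutes with $A$ is a polynomial in $A$ on each ladder, and is therefore symmetric.

Put $\Pi=(-1)^K$ and $K(\tau)=e^{-\tau A}Ke^{\tau A}$. From now on a prime denotes $d/d\tau$. We have
$$[K(\tau),K'(\tau)]=A,\qquad K(\tau)^T=\Pi K(\tau)\Pi=K(-\tau).\tag{10}$$

**The zero energy level.** Since $H$ is homogeneous, Lemma 1 applied to the functions $\Phi(\varepsilon\xi)$ replaces meromorphic CLs by rational ones. We may take $H$ to be one of them, and we call the others $\Phi_1,\dots,\Phi_d$.

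Substitute $a=re^{\varphi}$, $a^*=re^{-\varphi}$, $x\to e^{\varphi K}x$ and $y\to ye^{-\varphi K}$. The canonical pairs are now $(x,y)$ and $(\varphi,Q)$, and
$$H=r\langle A\rangle,\qquad r^2=Q-\langle K\rangle .$$
The CLs are rational in $x,y,r,e^\varphi$. Use $H$ as a rational coordinate in place of $y_1$, and apply Lemma 1 with $\varepsilon=H$. We may then assume that $\Phi_1,\dots,\Phi_d,H$ are regular and have independent differentials at generic points of $\Sigma=\{\langle A\rangle=0\}$.

At such a point their Hamiltonian vectors span a Lagrangian subspace $\mathcal L$. It is also the common kernel of their differentials.

On $\Sigma$ the variables $Q$ and $\varphi$ are constant. With $d\tau=r\,dt$, the solution through $(x,y)$ is $(e^{\tau A}x,\ ye^{-\tau A})$, and
$$r^2=U(\tau)=Q-V(\tau),\qquad V(\tau)=\langle K(\tau)\rangle .$$
For generic $Q$ the zeros of $U$ are simple. Define
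$$\mathcal Dh=Uh'-\tfrac12U'h=r^3(h/r)' .$$

**Lemma 2.** *At a generic point of $\Sigma$ the following statements hold.*

*(1) The variation $\delta U(\tau)$ along any vector of $\mathcal L$ equals $\mathcal Dh$ for an entire function $h$ that is rational in the entries of $e^{\tau A}$.*

*(2) If linear functionals $\alpha,\beta$ on functions of $\tau$ annihilate all these variations, then $\langle[\alpha(K),\beta(K)]\rangle=0$. Here $\alpha(K)$ is obtained by applying $\alpha$ to the entries of $K(\tau)$.*

*Proof.* (1) By linearity it suffices to move the initial point along the Hamiltonian field of one of the CLs. Varying $t=\int_0^\tau ds/r$ at fixed $t$ shows that $h=2\delta\tau$ satisfies $\mathcal Dh=\delta U$. Moreover,
$$\delta x(t)=e^{\tau A}\delta x(0)+\delta\tau\,Ax(t).$$
The flows commute, so the left side is the same Hamiltonian field evaluated at the current point. Hence $h$ is rational in $r$ and the entries of $e^{\tau A}$.

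The part of $h$ that is even in $r$ is meromorphic in $\tau$ and solves the same equation. It has no pole where $U\ne0$. A pole of order $k$ at a simple zero of $U$ would give $\mathcal Dh$ a pole of order $k$, since $k+\frac12\neq0$. So this even part is entire.

(2) The differential of $\alpha(U)=\alpha(1)Q-\langle\alpha(K)\rangle$ vanishes on $\mathcal L$. Its Hamiltonian vector therefore lies in $\mathcal L$. The same holds for $\beta(U)$, so their bracket vanishes at the point. ∎

**Lemma 3.** *For generic $x$ the vectors $N_+x$, $N_-x$, $Dx$, $[D,A]x$ are linearly independent.*

*Proof.* Suppose they are always dependent. Replace $x$ by $e^{\varphi K}x$ in their exterior product and separate the powers of $e^\varphi$. This shows that for generic $x$ there is a nontrivial relation
$$c_0[D,N_+]x=c_1N_+x+c_2N_-x+c_3Dx .$$
The first row of each ladder gives $c_2x_2=c_3x_1$. If $c_2=c_3=0$, then $[D,N_+]\in\mathbb CN_+$, which was excluded. With two or more ladders this is the only possibility.

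So there is one ladder, with $\ell\ge4$, and we can normalize $(c_2,c_3)=(x_1,x_2)$. The rows $k=2,3,4$ give $c_0\Delta_{k-1}-c_1=R_k$, where
$$R_2=p_2x_3+D_2\frac{x_2^2}{x_1},\qquad R_3=p_3\frac{x_1x_4}{x_2}+D_3x_3,\qquad R_4=\frac{p_4x_1x_5+D_4x_2x_4}{x_3}.$$
Thus $(R_2,R_3,R_4)$ stays in a fixed plane. But these three functions are linearly independent, as their monomials show. Note that $R_4\neq0$, because $p_4=0$ implies $D_4=p_3$. ∎

**The spectrum of $A$.** Let $\mathcal G$ be the Zariski closure of the group $\{e^{\tau A}\}$, and let $B$ belong to its Lie algebra. We show that $B\in\mathbb CA$.

Split $\Phi_k|_\Sigma$ into its even and odd parts in $r$. The even part and the square of the odd part are rational in $x,y,Q,e^\varphi$. They are invariant under $e^{\tau A}$, and hence under $\mathcal G$. So the vector $\delta x=Bx$, $\delta y=-yB$, $\delta Q=\delta\varphi=0$ lies in $\mathcal L$. By Lemma 2, at generic points of $\Sigma$ the equation
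$$\mathcal Dh=-\langle[K(\tau),B]\rangle\tag{11}$$
has an entire solution.

Consider the irreducible variety $\mathcal Z$ on which $N_+x$ and $N_-x$ are independent and $\langle N_\pm\rangle=0$. Put $Q=\langle K\rangle$ there. Then
$$U=-\langle D\rangle\tau^2-\tfrac13\langle[D,A]\rangle\tau^3+\cdots .$$
By Lemma 3 we can make $\langle D\rangle$ small and nonzero while $\langle[D,A]\rangle=1$. Hence $U$ has a simple zero on a nonempty open part of $\mathcal Z$.

Approximate a point of this part by generic points of $\Sigma$, with solutions $h_k$ of (11). Fix a circle centred at $0$ that encloses the simple zero and on which $U\neq0$. Divide $h_k$ by the larger of $1$ and its maximum modulus on the circle. Equation (11) bounds the derivatives on the circle, so a subsequence converges uniformly there. By the maximum principle it converges in the disc.

If the divisors tend to infinity along this subsequence, the limit is a nonzero solution of $\mathcal Dh=0$. Then $h^2$ is a nonzero multiple of $U$, which is impossible at a simple zero. So (11) has a holomorphic solution at the limit point. Since $U(0)=U'(0)=0$, we obtain $\langle[K,B]\rangle=0$. By irreducibility this holds on all of $\mathcal Z$.

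Thus $[K,B]x\in{\rm span}(N_+x,N_-x)$ for generic $x$. Conjugation by $\Pi$ inverts $\mathcal G$, so $B$ has only odd weights. Conjugation by $e^{\varphi K}$ shows that each weight component $B_k$ satisfies the same inclusion.

For $k>0$, the first row of a ladder shows that $B_kx$ is a multiple of $N_+x$. The other rows then give $B_k=0$ for $k>1$, and $B_1\in\mathbb CN_+$. Negative weights are treated in the same way, starting from the last row. So $B$ is a combination of $N_+$ and $N_-$. Since $B$ commutes with $A$ and $D\ne0$, we get $B\in\mathbb CA$.

Therefore $\dim\mathcal G=1$. Either $A$ is diagonalizable with commensurable eigenvalues, or $A$ is nilpotent.

**The diagonalizable case.** After multiplying $H$ by a constant, we have $K(\tau)=\sum_\nu K_\nu e^{\nu\tau}$ with rational frequencies $\nu$, the largest being $1$. Here $[K_\nu,A]=\nu K_\nu$ and $K_{-\nu}=K_\nu^T$. Put $V_\nu=\langle K_\nu\rangle$.

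If all frequencies lie in $\{0,\pm\frac12,\pm1\}$, then (5) holds. Suppose not, and let $\nu$ be the largest frequency in $(0,1)$ other than $\frac12$. The coefficient of $e^{(1+\nu)\tau}$ in the first identity of (10) gives $[K_1,K_\nu]=0$.

The function $h$ of Lemma 2 is now a finite sum of exponentials. As $\tau\to+\infty$ we have $(h/r)'=O(e^{-\tau/2})$, and so $h=c\sqrt V+O(1)$. Let $h_+$ be the part with positive exponents in the expansion of $\sqrt V$ at $+\infty$. Let $h_-$ be the part with negative exponents in its expansion at $-\infty$. Then $h\in{\rm span}(1,h_+,h_-)$.

The functions $h_\pm$ do not depend on $Q$. As $Q\to\infty$, the space ${\rm span}(\mathcal D1,\mathcal Dh_+,\mathcal Dh_-)$ therefore tends to the three-dimensional space ${\rm span}(V',h_+',h_-')$. The annihilators converge as well, so the conclusion of Lemma 2(2) holds for all functionals that annihilate this limit.

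Let $[\,\cdot\,]_\mu$ extract the coefficient of $e^{\mu\tau}$, and take
$$\alpha=V_{-1}[\,\cdot\,]_1+V_1[\,\cdot\,]_{-1},\qquad \beta=V_1[\,\cdot\,]_\nu-\nu V_\nu[\,\cdot\,]_1 .$$
Both annihilate $V'$. They also annihilate $h_\pm'$. Indeed, the exponents of $h_\pm$ are at most $\frac12$ in modulus, and if $\nu<\frac12$ then $h_+$ is a multiple of $e^{\tau/2}$. We conclude that, in $\mathcal R$,
$$V_1\,\langle[K_{-1},K_\nu]\rangle=\nu\,V_\nu\,\langle[K_{-1},K_1]\rangle .\tag{12}$$

The matrix $C=[K_{-1},K_1]$ is traceless, and it is diagonal in an eigenbasis of $A$. So no $C-cA$ has rank one, and $\langle C\rangle$ is zero or prime.

Suppose it is prime. By (12), either $K_1$ or $[K_{-1},K_\nu]$ lies in ${\rm span}(C,A)$, and so commutes with $A$. Both are eigenvectors of ${\rm ad}_A$ for nonzero eigenvalues, and $K_1\ne0$. Hence $[K_{-1},K_\nu]=0$. Then (12) gives $V_\nu\langle C\rangle=0$, a contradiction.

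Thus $C=cA$, and (12) gives $[K_{-1},K_\nu]=0$. Now $K_\nu$ commutes with $K_1$ and $K_{-1}$ but not with $A$, so $c=0$.

On each ladder, however, $A$ has simple spectrum and an orthonormal eigenbasis for the bilinear form. In this basis $K_1$ is a weighted shift and $K_{-1}$ is its transpose. At the start of a chain of nonzero weights, the diagonal entry of $C$ is the square of the first weight. So $C\ne0$, a contradiction.

**The nilpotent case.** Now $K(\tau)=\sum_jK_j\tau^j$ is a polynomial, and we put $V_j=\langle K_j\rangle$. Its top coefficient $E$ commutes with $A$ and so is symmetric. By (10) the degree is even, say $2q$. If $q\le2$, then (5) holds with $\kappa=0$. Suppose that $q\ge3$.

The function $h$ is now a polynomial, and $(h/r)'=O(\tau^{-q})$. Hence $h\in{\rm span}(1,\tau,h_+)$, where $h_+$ is the polynomial part of $\sqrt V$. As $Q\to\infty$, the image of this space under $\mathcal D$ tends to ${\rm span}(V',1,h_+')$. The coefficient of $\tau^{2q}$ is a functional that annihilates this limit. Lemma 2(2) then gives
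$$\langle[K(\tau),E]\rangle\in{\rm span}(V',1,h_+').$$
Put $C_j=[K_j,E]$. The coefficient of $\tau^{4q-2}$ in the first identity of (10) gives $C_{2q-1}=0$, so $V'$ does not occur. Therefore
$$\sum_j\langle C_j\rangle\tau^j=c_0+c_1h_+' .\tag{13}$$
Compare the coefficients of $\tau^{q-1}$ and $\tau^{q-2}$, noting that $q-2\ge1$. We obtain, in $\mathcal R$,
$$2q\,V_{2q}\,\langle C_{q-2}\rangle=(q-1)\,V_{2q-1}\,\langle C_{q-1}\rangle .\tag{14}$$

The anti-automorphism $\vartheta(X)=\Pi X^T\Pi$ fixes every $K_j$, and changes the signs of $A$ and of every $C_j$. It induces an involution of $\mathcal R$ that exchanges linear forms in $x$ with linear forms in $y$, and fixes $V_{2q}\neq0$ and $V_{2q-1}$.

If these two elements had a common prime factor, it would follow that $V_{2q}$ divides $V_{2q-1}$. Then $K_{2q-1}\in{\rm span}(E,A)$, contrary to $[K_{2q-1},A]=2qE$. So they are coprime, and (14) gives $C_{q-1}\in{\rm span}(E,A)$. Applying $\vartheta$, we find $C_{q-1}\in\mathbb CA$.

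Hence $c_1=0$ in (13), and $C_1\in\mathbb CA$. Since $K_1=2N_+-A$, this says that $[N_+,E]=cA$.

Restrict to a ladder on which $E\ne0$. There $E$ is a polynomial in $A$ of some degree $l<\ell$. It has no constant term because it is traceless, and it is even because $\Pi E\Pi=E$. The weight $l-1$ part of $[N_+,A^l]$ maps $e_1$ to
$$(D_1+\dots+D_l)\,e_l=-p_l\,e_l\ne0 .$$
Since $A$ has only the weights $\pm1$, it follows that $l=2$.

Thus $E=\gamma A^2$ with $\gamma\neq0$, and $\gamma(AD+DA)=cA$. The matrix $\tilde D=D-c/(2\gamma)$ anticommutes with $A$. Commuting $K''=2D$ repeatedly with $A$ gives
$$(2q)!\,\gamma A^2=2^{2q-1}\tilde DA^{2q-2}.$$
This is impossible: $A$ is nilpotent, $A^2\ne0$ and $2q-2>2$, so the right side has smaller rank. Theorem 2 is proved. ∎

## 7. Conclusions

The integrability of a kite extends to networks of any size, with $n+m$ free coupling parameters. For generic parameters, a single determinant supplies all the CLs.

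For clusters with a common mode, the question of integrability is now decided by the list in Theorem 2, whatever the number of triads and the types of connection. A single triad and a single kite are the only fans that are integrable for all couplings. A computation organized by clusters, as proposed in [1], can use this list to decide which fans are solvable by Liouville quadratures.

Three questions remain. We have not shown that condition (4) is necessary for networks with $n,m\ge2$. Theorem 2 excludes complete sets of meromorphic CLs, but does not describe the resulting motion. Finally, whether the couplings of a particular wave equation satisfy (4) or (5) must be checked case by case.
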